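\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\sect}[1]{\refstepcounter{section}\bigskip
  \begin{center}{\bfseries\boldmath\thesection. #1}\end{center}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}

\begin{document}

\begin{center}{\large\bf Weyl Inequalities Between Orthogonal, Symplectic\\[.7ex]
and Unitary Matrix Ensembles}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Widom showed that if $w'/w$ is a rational function of order $n$, then the kernels of the orthogonal and symplectic ensembles with weight $w$ differ from the unitary kernel by $n$ extra terms. These terms are not self-adjoint and their norm can grow with the matrix size $N$. We prove that they nevertheless obey Weyl's inequalities. On every interval the eigenvalues of the kernels are real and interlace those of the unitary kernel, up to a shift of $2n$ places in the orthogonal case and $Cn$ places in the symplectic case, with $C$ an absolute constant. This holds for every even $N$ and every such weight, and the shifts cannot in general be less than $n-1$. It follows that the integral of the extra terms over any interval is $O(n)$. It also follows that the superposition and decimation relations between the three ensembles, which are exact only for classical weights, hold for the number of eigenvalues in an interval with an almost sure error $O(n)$.
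\end{abstract}

\sect{Introduction}

A weight function $w$ on the line and an even integer $N=2M$ give rise to three ensembles of eigenvalues. If $\Delta(x)=\prod_{j<k}(x_k-x_j)$, their densities are proportional to
\[
|\Delta(x)|\prod_{j=1}^Nw(x_j)^{1/2},\qquad
\Delta(x)^2\prod_{j=1}^Nw(x_j),\qquad
\Delta(x)^4\prod_{j=1}^Mw(x_j).
\]
These are the orthogonal, unitary and symplectic ensembles ($\beta=1,2,4$). The correlations of the second are determined by the Christoffel--Darboux kernel $K_N$. Those of the other two are determined by $2\times2$ matrix kernels built from scalar kernels $S_N^{(1)}$ and $S_N^{(4)}$ \cite{TW}. Widom \cite[Theorem 2]{W} proved that if $w'/w$ is rational of order $n$, then $S_N^{(\beta)}-K_N$ has rank at most $n$, and he gave formulas for it.

This tells us how many extra terms there are, but not how much they matter. By Weyl's inequalities, a self-adjoint perturbation of rank $n$ moves each eigenvalue by at most $n$ places. Widom's terms are not self-adjoint, and a general perturbation of rank one can move eigenvalues anywhere. Nor are the terms small: for the Gaussian symplectic ensemble their norm exceeds $\sqrt{N/2}$. Their coefficients involve the inverse of a matrix, and estimating this inverse has been the main difficulty in using the formulas. It was done as $N\to\infty$ by Deift and Gioev \cite{DG} for $w=e^{-V}$ with $V$ a fixed polynomial, and in \cite{DGKV} for weights of Laguerre type. Shcherbina \cite{Sh} did it for $w=e^{-NV}$ when the equilibrium measure is generic, and showed that the extra terms then contribute $O(\|g'\|_\infty)$ to the mean of a smooth linear statistic $\sum g(x_j)$. The constants in these results depend on the weight.

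In this paper we show that the order of $w'/w$ alone controls the effect of the extra terms. Let $\la_j^{(\beta)}$ be the eigenvalues of the kernels restricted to an interval $J$, as defined in section 2. Theorems 1 and 2 say that they are real and that, in decreasing order,
\begin{equation}\label{main}
\la^{(2)}_{j+m_\beta}\le\la_j^{(\beta)}\le\la^{(2)}_{j-m_\beta},
\qquad m_1=2n,\quad m_4=Cn,
\end{equation}
where $C$ is an absolute constant. In particular
\begin{equation}\label{trace}
\Big|\int_J\big(S_N^{(\beta)}(x,x)-K_N(x,x)\big)\,dx\Big|\le m_\beta .
\end{equation}
No limit is taken and nothing is assumed about an equilibrium measure. The weight and the interval may depend on $N$ in any way, so multi-cut potentials, critical potentials and merging singularities are all covered, at every scale. An example in section 5 shows that $m_\beta$ cannot be less than $n-1$.

There is a second, older relation between the ensembles. On the circle, alternate eigenvalues of two superposed orthogonal ensembles form a unitary ensemble (conjectured by Dyson and proved by Gunson \cite{G}), and alternate eigenvalues of one orthogonal ensemble form a symplectic ensemble (Mehta and Dyson \cite{MD}). Forrester and Rains \cite{FR} classified the weights on the line for which such identities hold. Up to linear fractional transformations they are the classical ones. We deduce from (\ref{main}) that, for the number of eigenvalues in an interval, both relations hold for every weight of order $n$ with an almost sure error $O(n)$. This is Theorem 3.

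The proofs count zeros of eigenfunctions, in the spirit of the oscillation theory of Gantmacher and Krein \cite{GK}. When $\beta=1$ the relevant zeros are real. When $\beta=4$ they need not be, and we use a winding number of Routh--Hurwitz type instead. The rationality of $w'/w$ enters by making certain polynomials quasi-orthogonal. Relations of that kind for skew-orthogonal polynomials with positive weights are known; see \cite{AvM,BD}. We also use Shohat's derivation of differential equations \cite{Sho} and a comparison argument of Makai \cite{Ma}.

Whether the eigenvalues of Pfaffian kernels are real has been discussed in \cite{K,FL,FK}. Here their reality comes out of the proof, and we claim no priority for it. Our contribution is the comparison (\ref{main}) and its consequences.

\sect{Oscillation theorems for general weights}

We write $f=w^{1/2}$, denote by $\cP_d$ the space of real polynomials of degree less than $d$, and denote by $\ep$ the operator with kernel $\frac12\,{\rm sgn}(x-y)$. We assume that $w$ is not a.e.\ zero and that $f\cP_N\subset L^1\cap L^2$. For a set $J$ define bilinear forms on $\cP_N$ by
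\begin{gather*}
B^{(1)}_J(p,q)=\int_Jpf\;\ep(qf)\,dx,\qquad B^{(2)}_J(p,q)=\int_Jpq\,w\,dx,\\
B^{(4)}_J(p,q)=\frac12\int_J(pq'-p'q)\,w\,dx,
\end{gather*}
and identify them with their matrices in the basis $\{x^j\}$. The matrices $B^{(\beta)}_\R$ are invertible. If $(\mu^{(\beta)}_{jk})$ are their inverses and $\ph_j=x^jf$, then the kernels of \cite{TW,W} are
\begin{gather*}
K_N(x,y)=\sum\ph_j(x)\,\mu^{(2)}_{jk}\,\ph_k(y),\\
S_N^{(1)}(x,y)=-\sum\ph_j(x)\,\mu^{(1)}_{jk}\,\ep\ph_k(y),\qquad
S_N^{(4)}(x,y)=\sum\ph_j'(x)\,\mu^{(4)}_{jk}\,\ph_k(y).
\end{gather*}
(On the diagonal the terms containing $f'$ cancel.)

For an interval $J$, let $\la^{(\beta)}_1,\dots,\la_N^{(\beta)}$ be the eigenvalues of $(B_\R^{(\beta)})^{-1}B_J^{(\beta)}$. Apart from zeros, these are the eigenvalues on $J$ of $K_N$ when $\beta=2$, of $S_N^{(1)}$ when $\beta=1$, and of the symplectic matrix kernel when $\beta=4$. Their sum is the integral over $J$ of $K_N(x,x)$ or $S_N^{(\beta)}(x,x)$. Once they are known to lie in $[0,1]$ we list them in decreasing order, and we set $\la_j^{(\beta)}=1$ for $j\le0$ and $\la_j^{(\beta)}=0$ for $j>N$.

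For $c>0$ let $\si=\si_c$ equal $-c$ on $J$ and $1$ off $J$, and put $B_c^{(\beta)}=B^{(\beta)}_{\R\setminus J}-cB^{(\beta)}_J$. Then
\begin{equation}\label{pencil}
\det B_c^{(\beta)}=\det B_\R^{(\beta)}\ \prod_{j=1}^N\big(1-(1+c)\la_j^{(\beta)}\big).
\end{equation}
The symmetric form $B_c^{(2)}$ has one negative square for each $\la_j^{(2)}>1/(1+c)$ and one positive square for each $\la_j^{(2)}<1/(1+c)$.

We may assume that $J$ and its complement both have positive $w$-measure, since otherwise all the eigenvalues are 0 or all are 1. The inequalities (\ref{main}) are preserved under limits, so we may also assume that $J=(x_-,x_+)$ is bounded. The substitution
\begin{equation}\label{mob}
t=\frac{x-x_-}{x-x_+},\qquad \hat p(t)=\frac{p(x)}{(x-x_+)^{N-1}}
\end{equation}
takes $J$ to the negative axis and maps $\cP_N$ onto itself. In the new variable $t\,\si(t)>0$ for $t\ne0$. To avoid questions of convergence we use the sets
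\[
\cK=\{x:\ |x|\le1/\delta,\ |x-x_-|\ge\delta,\ |x-x_+|\ge\delta\},
\]
with $\delta>0$ so small that $\cK\cap J$ and $\cK\setminus J$ have positive $w$-measure.

The first lemma locates the unitary eigenvalues by counting zeros. For a real polynomial $U\ne0$, let $k_-(U)$ and $k_+(U)$ be the numbers of its distinct negative and positive zeros of odd multiplicity.

\head{Lemma 1} Let $\mu\neq0$ be a finite positive measure with compact support and no atoms, and let $\si$ equal $-c$ on the negative axis and 1 on the positive axis. Suppose that $0\ne U\in\cP_{d+n}$ and $\int Ug\,\si\,d\mu=0$ for all $g\in\cP_{d-n}$. Then the form $\int v^2\si\,d\mu$ on $\cP_d$ has at most $k_-(U)+n$ negative squares and at most $k_+(U)+n$ positive squares. Moreover $k_-(U)+k_+(U)\ge d-n-1$.

\head{Proof} There is a real polynomial $U^\sharp$ of degree $\deg U+k_-(U)$ such that $U(s^2)$ divides $U^\sharp(s)U^\sharp(-s)$. To construct it, take a factor $s-\sqrt\zeta$ (principal branch) for each zero $\zeta$ of $U$ off the negative axis, counted with multiplicity, and a factor $(s^2-\zeta)^{\lceil e/2\rceil}$ for each negative zero $\zeta$ of multiplicity $e$.

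The real multiples $\phi$ of $U^\sharp$ of degree less than $\deg U+d-n$ form a space of dimension at least $d-n-k_-(U)$. Write $\phi(s)=v(s^2)+s\,v_1(s^2)$. Since $\deg\phi\le2d-2$ we have $v\in\cP_d$. From $\phi(s)\phi(-s)=v(s^2)^2-s^2v_1(s^2)^2$ we get $v^2-t\,v_1^2=Ug$ with $g\in\cP_{d-n}$. Hence
\[
\int v^2\si\,d\mu=\int v_1^2\,t\si\,d\mu\ge0 .
\]
This also shows that $v=0$ implies $\phi=0$. So the form is nonnegative on a subspace of codimension at most $k_-(U)+n$. Replacing $t$ by $-t$ and $\si$ by $-\si/c$ gives the bound on the positive squares.

If the last assertion failed, there would be a nonzero $g\in\cP_{d-n}$ for which $Ug\si$ has constant sign, which is impossible.\medskip

Next we take $\beta=1$. For $x_1<\dots<x_N$ we have
\begin{equation}\label{inter}
\det\big(\ep\ph_j(x_k)\big)=\frac12\int\Delta(y)\prod_{i=1}^Nf(y_i)\,dy ,
\end{equation}
the integral being over the two regions $y_1<x_1<\dots<y_N<x_N$ and $x_1<y_1<\dots<x_N<y_N$. Indeed, column operations replace the $k$th column by $\int_{x_{k-1}}^{x_k}\ph_j$ for $k>1$ and the first by $\frac12\int_{-\infty}^{x_1}\ph_j-\frac12\int_{x_N}^\infty\ph_j$. Since $N$ is even, moving the second term of that column to the last place changes its sign.

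\head{Lemma 2} The determinant of $B^{(1)}_{\cK\setminus J}-cB^{(1)}_{\cK\cap J}$ has $N$ distinct positive zeros $c_1<\dots<c_N$. For $c=c_j$ this form has a left null vector $u\in\cP_N$ such that $\hat u$ has $j-1$ negative and $N-j$ positive zeros, all simple.

\head{Proof} Let $\mu$ be the image under (\ref{mob}) of the measure $(x-x_+)^{2N-2}w\,dx$ on $\cK$. Its support is compact and omits 0. Let $G$ be the space of functions
\[
g(t)=\frac{\ep(qf)(x)}{(x-x_+)^{N-1}f(x)},\qquad q\in\cP_N ,
\]
so that the form in the lemma is $\int\hat p\,g\,\si\,d\mu$. The determinant (\ref{inter}) is positive whenever the $x_k$ are points of density of $\{f>0\}$. Andr\'eief's identity therefore gives:

\smallskip
$(*)$ If $\rho\,d\mu$ is a nonzero positive measure with $\rho$ bounded on the support of $\mu$, then no nonzero element of $\cP_N$ is orthogonal to $G$ with respect to $\rho\,d\mu$.
\smallskip

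Take $\rho_c=\si_c/((1+c)t)$, which is defined for $0\le c\le\infty$. By $(*)$ there is a unique monic polynomial $P_c$ of degree $N$ orthogonal to $G$ with respect to $\rho_c\,d\mu$, and it depends continuously on $c$. It has no nonconstant real factor $Q$ of constant sign on the support of this measure, since $P_c/Q$ would violate $(*)$ with $\rho=|Q|\rho_c$. Hence its zeros $t_1(c)<\dots<t_N(c)$ are real and simple. For the same reason they are all positive when $c=0$ and all negative when $c=\infty$.

Each $t_j$ therefore vanishes at some $c_j\in(0,\infty)$, and the $c_j$ are distinct. Whenever $P_c(0)=0$ the polynomial $\hat u=P_c/t$ gives a null vector. The determinant is a nonzero polynomial in $c$ of degree at most $N$, so the $c_j$ are all its zeros and each $t_j$ vanishes only once. It follows that $c_1<\dots<c_N$, and the zeros of $P_{c_j}/t$ are as stated.\medskip

Now we take $\beta=4$. For the rest of this section we suppose that $J$ is the negative axis and that $w$ has compact support omitting 0. The general case will be reduced to this one. Put
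\[
\Omega(p,q)=\int(pq'-p'q)\,\si w\,dx,\qquad
p(z)=p_c(z)=\int_{\R^M}\Delta(x)^4\prod_{i=1}^M(z-x_i)^2\,\si(x_i)\,w(x_i)\,dx .
\]
This is the usual integral for a skew-orthogonal polynomial \cite{E}, here with a signed weight. Let $F(c)$ be the coefficient of $z^N$ in $p_c$. By de Bruijn's formula \cite{dB}, the coefficients of $p$ are, up to a common nonzero constant, the Pfaffian cofactors of the matrix of $\Omega$ on $\cP_{N+1}$. Thus $\det B_c^{(4)}$ is a nonzero constant times $F(c)^2$, and
\begin{equation}\label{null}
\Omega(p,q)=0\quad\text{for all }q\in\cP_{N+1}.
\end{equation}

\head{Lemma 3} (a) The polynomial $p$ is not divisible by $z^2-s$ for any real $s$.

(b) $F$ has $M$ distinct positive zeros. Hence the $\la_j^{(4)}$ lie in $(0,1)$, each occurring twice.

(c) Suppose $F(c)\,p(0)\ne0$. Let $\Theta$ and $\Theta'$ be the changes in the arguments of $p(ix)$ and of $p(x)-i\,p(-x)$ as $x$ goes from 0 to $\infty$. If $\nu(c)$ is the number of zeros of $F$ in $(0,c)$, then
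\begin{equation}\label{wind}
\pi\,(M-2\nu(c))=\Theta'-\Theta .
\end{equation}

\head{Proof} After dividing $\si$ by $1+c$ we may allow $0\le c\le\infty$. For every real polynomial $u\ne0$ and real $s$,
\[
\Omega\big(u,(x^2-s)u\big)=2\int u^2\,x\si\,w\,dx>0 .
\]
So a nonzero real null vector of $\Omega$ on $\cP_{N+1}$ has no factor $x^2-s$, and its degree is at least $N-1$. If $p$ were zero, the null space would have dimension at least 3 and would contain a nonzero multiple of $x^2$. Hence $p\neq0$, $\deg p\ge N-1$, and (a) holds.

Write $p(z)=p_e(z^2)+z\,p_o(z^2)$. By (a), the polynomial $p_e+ip_o$ has no real zeros. Its degree is $M$ if $F(c)\ne0$ and $M-1$ otherwise. For $F(c)\neq0$ let $\nu^*(c)$ be the number of its zeros in the lower half-plane. Then $\nu^*$ is constant between the zeros of $F$ and jumps by at most 1 at each of them.

The change in the argument of $p_e(s)+ip_o(s)$ along the real axis is $\pi(M-2\nu^*)$. If $p(0)\neq0$, a linear homotopy replaces this curve by $p_e(s)+i|s|^{1/2}p_o(s)$ without meeting 0 or changing the limiting directions. The new curve equals $p(ix)$ for $s=-x^2$, and equals $\frac{1+i}2\,(p(x)-ip(-x))$ for $s=x^2$. Thus (\ref{wind}) holds with $\nu^*$ in place of $\nu$.

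When $c=0$ the polynomial $p$ is positive on $\R$, so $\Theta'=0$. If $p=((x-\xi)^2+\eta^2)\,u$, then $\Omega(p,u)=0$ reads $\int_0^\infty(x-\xi)\,u^2w\,dx=0$, whence $\xi>0$. So all zeros of $p$ lie in the right half-plane, $\Theta=-M\pi$, and $\nu^*(0)=0$. In the same way $\nu^*(\infty)=M$. Since $F$ has degree at most $M$, it has exactly $M$ positive zeros and $\nu^*$ increases by 1 at each. This proves (b) and (c).

\head{Lemma 4} If $y$ and $y'$ are zeros of $p$ with $0<y\le y'\le2y$, then $p(-x)\ne0$ for $y\le x\le y'$.

\head{Proof} Suppose $p(-x_0)=0$ with $x_0\in[y,y']$. By Lemma 3(a), $y<x_0<y'$. For a real zero $\zeta$ of $p$, taking $q=p/(x-\zeta)$ in (\ref{null}) gives $\int(x-\zeta)^{-2}p^2\si w\,dx=0$. Put $s=(x-x_0)/(x+x_0)$, and let $s_1,s_2$ correspond to $y,y'$. Then $-\frac13\le s_1<0<s_2\le\frac13$. The relations for $\zeta=y,\,y',\,-x_0$ show that for all $A_1,A_2$
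\[
\int\Big[\frac{A_1}{(s-s_1)^2}+\frac{A_2}{(s-s_2)^2}-1\Big]\frac{p^2\,\si w}{(x+x_0)^2}\,dx=0 .
\]
The function $(s-s_1)^{-2}$ is larger at $s=-1$ than at $s=1$, and the reverse is true of $(s-s_2)^{-2}$. So we can choose $A_1,A_2>0$ to make the bracket vanish at $s=\pm1$. By monotonicity it is then negative for $|s|>1$ and positive on $(-1,s_1)$ and $(s_2,1)$. It is also positive on $(s_1,s_2)$, because there $|s-s_i|<\frac23\le1-s_i$ for $i=1,2$. Since $|s|<1$ exactly when $x>0$, the bracket has the sign of $\si$. The integral is therefore positive, a contradiction.

\sect{Weights with rational $w'/w$}

We say that $w$ has {\it order at most} $n$, where $n\ge1$, if there are real polynomials $a\ne0$ and $b$ of degree at most $n$ such that, off the zeros of $a$, the function $f$ is differentiable and
\begin{equation}\label{pearson}
a\,f'=b\,f .
\end{equation}
A weight of order $n$ in the sense of \cite{W} has this property. One takes for $a$ the denominator of $w'/w$, times a linear factor for each end-point of the support that is not a pole. We do not require $f$ to be continuous at the zeros of $a$.

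The functions $af$ and $aw$ are locally absolutely continuous on $\R$. Indeed, their derivatives $(a'+b)f$ and $(a'+2b)w$ are locally integrable, so they have one-sided limits at each zero of $a$. These limits vanish because $f$ and $w$ are integrable.

\head{Theorem 1} Let $w$ have order at most $n$. For every even $N$ and every interval $J$ the $\la_j^{(1)}$ lie in $[0,1]$, and
\[
\la^{(2)}_{j+2n}\le\la_j^{(1)}\le\la^{(2)}_{j-2n}\quad\text{for all }j .
\]
If $w=e^{-V}$ with $V$ a polynomial, then $2n$ may be replaced by $\deg V$.

\head{Proof} It is enough to prove this with the integrals defining $B^{(1)}$ and $B^{(2)}$ restricted to $\cK$, the functions $\ep(qf)$ being left unchanged, and then to let $\delta\to0$.

For $g\in\cP_{N-n}$ we have $(agf)'=qf$, where $q=ag'+(a'+b)g\in\cP_N$. Both $agf$ and its derivative are integrable, so $\ep(qf)=agf$. Hence the space $G$ in the proof of Lemma 2 contains $\tilde a\,\cP_{N-n}$, where $\tilde a(t)=a(x)/(x-x_+)^n$ is a polynomial in $t$ of degree at most $n$.

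By (\ref{pencil}) and Lemma 2, $\la_j^{(1)}=1/(1+c_j)$. Let $u$ be the null vector for $c=c_j$. Then $U=\tilde a\hat u$ satisfies the hypothesis of Lemma 1 with $d=N$, and
\[
k_-(U)\le j-1+n,\qquad k_+(U)\le N-j+n .
\]
The form in Lemma 1 is $B^{(2)}_{c_j}$, written in the variable $t$. So at most $j-1+2n$ of the $\la^{(2)}_i$ exceed $\la_j^{(1)}$, and at most $N-j+2n$ are less than it. These are the asserted inequalities.

If $w=e^{-V}$, then $n=\deg V-1$ and $a=1$. In this case $\tilde a$ is a constant times $(t-1)^n$, and it adds at most 1 to $k_\pm(U)$.\medskip

For the symplectic ensembles we need one more lemma. The degree of a rational function is the larger of the degrees of its numerator and denominator. All constants implied by the symbol $O$ are absolute.

\head{Lemma 5} Let $r\ne0$ be a real polynomial satisfying $r''+\alpha r'+\gamma r=0$, where $\alpha$ and $\gamma$ are real rational functions of degree at most $d$, with $d\ge1$. Then $r$ has only $O(d)$ zeros $t>0$ for which $(t,\sqrt2\,t)$ contains no zero of $r$.

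\head{Proof} Call the set of these zeros $Z$. Put $z=e^\tau$ and $P=z\alpha-1$. Along any path that avoids the poles of $\alpha$ and $\gamma$, the function $\phi=r\exp(\frac12\int P\,d\tau)$ satisfies
\[
\frac{d^2\phi}{d\tau^2}+I(z)\,\phi=0,\qquad I=z^2\gamma-\tfrac14P^2-\tfrac12zP' .
\]
The function $I$ is rational of degree $O(d)$. On an interval free of poles where $I\le0$, the function $\phi$ has at most one zero. So, after discarding $O(d)$ points of $Z$, we may assume $I(t)>0$ on $Z$.

Let $\zeta$ run, with multiplicity, through the $O(d)$ points of $\mathbf C\setminus\{0\}$ that are zeros of $I$ or poles of $I$, $\alpha$ or $\gamma$. Put $\Lambda(t)=\sum_\zeta\min(t/|\zeta|,\,|\zeta|/t)$. Successive points of $Z$ have ratio at least $\sqrt2$, so $\sum_{t\in Z}\Lambda(t)=O(d)$. After discarding $O(d)$ more points we may assume that $\Lambda$ is less than a small absolute constant on $Z$. For $t\in Z$ the annulus $t\le|z|\le\sqrt2\,t$ then contains no $\zeta$, and factoring $I$ shows that on this annulus
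\begin{equation}\label{mono}
I(z)=I(t)\,(z/t)^k\,e^{\eta(z)},\qquad|\eta|\le\tfrac1{10},
\end{equation}
for some integer $k$.

We now follow $\phi$ around the circle $|z|=t$. The function $\Phi(\theta)=\phi|_{\tau=\log t+i\theta}$ satisfies $\Phi''=I\Phi$. Because $r$ is single-valued, $\Phi$ vanishes at both $\theta=0$ and $\theta=2\pi$. Wirtinger's inequality gives
\[
-\int_0^{2\pi}{\rm Re}\,I\ |\Phi|^2\,d\theta=\int_0^{2\pi}|\Phi'|^2\,d\theta\ge\frac14\int_0^{2\pi}|\Phi|^2\,d\theta ,
\]
so ${\rm Re}\,I\le-\frac14$ somewhere on the circle. By (\ref{mono}) this forces $k\ne0$ and $I(t)>\frac15$. On the other hand $\phi$ has no zero for $t<z<\sqrt2\,t$. By Sturm's comparison theorem, $I\le(\pi/\log\sqrt2)^2<100$ somewhere on $[t,\sqrt2\,t]$.

The range of $\log I$ on $[t,\sqrt2\,t]$ therefore meets $[-2,5]$, and by (\ref{mono}) its length is at least $\log\sqrt2-\frac1{10}>\frac15$. So $I$ takes there one of the values $e^{l/5}$, with $l$ an integer and $-10\le l\le25$. A nonconstant rational function of degree $O(d)$ takes these values only $O(d)$ times. As the intervals $(t,\sqrt2\,t)$ are disjoint, the lemma follows.

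\head{Theorem 2} There is an absolute constant $C$, which we take to be an even integer, with the following property. If $w$ has order at most $n$, then for every even $N$ and every interval $J$ the $\la_j^{(4)}$ lie in $[0,1]$, and
\[
\la^{(2)}_{j+Cn}\le\la_j^{(4)}\le\la^{(2)}_{j-Cn}\quad\text{for all }j .
\]

\head{Proof} {\it Reduction.} By continuity we may replace $w$ by its restriction to $\cK$, which raises the order by at most 6. Make the substitution (\ref{mob}) and put $\hat w(t)=(x-x_+)^{2N-2}w(x)$. Since $x-x_+=(x_+-x_-)/(t-1)$, this raises the order by at most 2 more. The support of $\hat w$ is compact and omits 0 and 1. We have
\[
B_c^{(4)}(p,q)=-\frac12\int(\hat p\hat q'-\hat p'\hat q)\,\si\hat w\,dt,\qquad
B_c^{(2)}(p,p)=(x_+-x_-)\int\frac{\hat p^{\,2}}{(t-1)^2}\,\si\hat w\,dt .
\]
So the $\la_j^{(4)}$ are those of $\hat w$ and the negative axis. On the hyperplane $\hat p(1)=0$, the form $B_c^{(2)}$ is a positive multiple of $\int v^2\si\hat w\,dt$ with $v\in\cP_{N-1}$.

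We now drop the hats, call the variable $x$ again, and keep the letter $n$ for the new order. We are in the setting of Lemmas 3 and 4. In particular the $\la_j^{(4)}$ lie in $[0,1]$, and exactly $2\nu(c)$ of them exceed $1/(1+c)$. We may assume that $N/n$ exceeds a large absolute constant, since otherwise the inequalities are trivial. It suffices to prove, for all but finitely many $c$, that
\begin{equation}\label{goal}
\begin{gathered}
\textstyle\int v^2\si w\,dx\text{ has on }\cP_{N+1}\text{ at most }2\nu(c)+O(n)\text{ negative squares}\\
\text{and at most }N-2\nu(c)+O(n)\text{ positive squares.}
\end{gathered}
\end{equation}
Both $F(c)$ and $p_c(0)$ are polynomials in $c$ that are positive at $c=0$. So we may fix $c$ with $F(c)\,p(0)\ne0$.

\smallskip
{\it A quasi-orthogonal polynomial.} Write $\langle u,v\rangle=\int uv\,\si w\,dx$ and $Lu=au'+bu$, and put $r=Lp\in\cP_{N+1+n}$. Since $w$ vanishes near 0, the function $a\si w$ is absolutely continuous with derivative $(a'+2b)\si w$. Integration by parts gives, for smooth $u$ and $g$,
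\begin{equation}\label{parts}
\langle Lu,g\rangle=-\langle u,Lg+a'g\rangle,\qquad\Omega(p,ag)=-2\langle r,g\rangle .
\end{equation}
By (\ref{null}) it follows that
\begin{equation}\label{quasi}
\langle r,g\rangle=0\quad\text{for }g\in\cP_{N+1-n}.
\end{equation}
For nonreal $z$ let $T(z)=\int(x-z)^{-2}p^2\si w\,dx$. Using (\ref{null}) to discard divided differences, we have
\[
T(z)=-\Omega\Big(p,\frac p{x-z}\Big)=-p(z)\,\Omega\Big(p,\frac1{x-z}\Big),\qquad
a(z)\,\Omega\Big(p,\frac1{x-z}\Big)=\Omega\Big(p,\frac a{x-z}\Big).
\]
Hence, by (\ref{parts}),
\begin{equation}\label{aT}
a(z)\,T(z)=2\,p(z)\,\big\langle r,(x-z)^{-1}\big\rangle .
\end{equation}
Also, for $y>0$,
\begin{equation}\label{imT}
{\rm Im}\,T(iy)=\int\frac{2y\,p^2}{(x^2+y^2)^2}\;x\si\,w\,dx>0 .
\end{equation}
These two relations show that $r\ne0$. So Lemma 1 applies with $U=r$ and $d=N+1$. Writing $k_\pm=k_\pm(r)$, we have $N-n\le k_-+k_+\le N+n$, and (\ref{goal}) will follow if $k_--k_+=4\nu(c)-N+O(n)$. By (\ref{wind}) this is a consequence of the two estimates
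\begin{equation}\label{two}
\Theta=\frac\pi2\,(k_--k_+)+O(n),\qquad\Theta'=O(n).
\end{equation}

\smallskip
{\it The estimate of $\Theta$.} Multiplying (\ref{aT}) by $z\,r(z)$ gives
\begin{equation}\label{fact}
z\,a(z)\,r(z)\,T(z)=2\,p(z)\,H(z),\qquad H(z)=\int\frac{r^2\,x\si\,w}{x-z}\,dx+R(z),
\end{equation}
where $R(z)=-\langle r,\,(xr(x)-zr(z))/(x-z)\rangle$. By (\ref{quasi}), $R$ is a real polynomial of degree less than $2n$.

On any compact segment in the open upper half-plane where $H\neq0$, the argument of $H$ changes by at most $(2n+2)\pi$. To see this we may, by approximation, replace the positive measure $r^2x\si w\,dx$ by one with finitely many atoms. Then $H$ is rational and has a zero between any two consecutive atoms. Choosing one such zero in each gap, we write $H=H_0H_1$. Here $H_0$ has these zeros and has poles at the atoms, and $H_1$ is a polynomial of degree at most $2n+1$. By the interlacing, ${\rm Im}\,H_0$ has constant sign in the upper half-plane. So $H_0$ and each linear factor of $H_1$ contribute at most $\pi$.

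Apply (\ref{fact}) on the segment from $\xi+i\eta$ to $\xi+i/\eta$. Here $\eta>0$ is small, and $\xi>0$ is so small that ${\rm Im}\,T>0$ on the segment and $a$, $r$, $p$ have no zeros on it. This is possible by (\ref{imT}). The factors $z$, $a$, $T$ and $H$ change the argument by $O(n)$. Now let $\xi\to0$ and then $\eta\to0$. The change in $\arg p$ tends to $\Theta$. Each negative zero of $r$ contributes $\pi/2$ in the limit and each positive zero $-\pi/2$. Besides the $k_-+k_+$ zeros that we have counted, $r$ has at most $2n$ others, each contributing at most $\pi$. This proves the first estimate in (\ref{two}).

\smallskip
{\it A differential equation.} Let $P_i$ be the orthogonal polynomials for the positive weight $x\si w$. By (\ref{parts}) and (\ref{quasi}), each of $r$, $Lr$, $L^2r$ is a linear combination of the $P_i$ with $|i-N|\le3n$. By the three-term recurrence, each is a combination of $P_N$ and $P_{N-1}$ with polynomial coefficients of degree $O(n)$. Hence there is a nontrivial relation $Q_2L^2r+Q_1Lr+Q_0r=0$ with real polynomials $Q_i$ of degree $O(n)$.

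If $Q_2$ were zero, $r'/r$ would have degree $O(n)$. This is impossible, since $r$ has at least $N-n$ distinct zeros and $N/n$ is large. So $r$ satisfies an equation as in Lemma 5, with $d=O(n)$.

\smallskip
{\it The estimate of $\Theta'$.} Between zeros of $a$, put $f_0=\exp\int b/a$ and $h=pf_0$. Then $h'=rf_0/a$, so $h'''+\alpha_1h''+\gamma_1h'=0$ for certain real rational functions $\alpha_1,\gamma_1$ of degree $O(n)$. Introduce a variable $s$ by $s'=\exp(-\frac13\int\alpha_1)$. Then $u=dh/ds$ satisfies
\[
\frac{d^2u}{ds^2}+\kappa\,u=0,\qquad\kappa=(s')^{-2}\big(\gamma_1-\tfrac13\alpha_1'-\tfrac29\alpha_1^2\big).
\]
The function $(s')^2\,d\kappa/dx$ is rational of degree $O(n)$. So, after removing $O(n)$ points, the positive axis splits into open intervals on each of which $a\ne0$, the equation is regular, and $\kappa$ is monotone.

We claim that if $y<y'$ are consecutive zeros of $p$ lying in one of these intervals, then $r$ has exactly one zero in $(y,y')$. There is at least one by Rolle's theorem. Suppose there are more. We work in the variable $s$. By symmetry we may assume that $h>0$ between the two zeros and that $\kappa$ is nondecreasing. Let $s_2$ correspond to $y'$, and let $s_0<s_1$ be the last two zeros of $u$ before $s_2$. Then $u<0$ on $(s_1,s_2)$, and $u>0$ on $(s_0,s_1)$ because the zeros of $u$ are simple.

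As in \cite{Ma}, compare $u_+(v)=-u(s_1+v)$ with $u_-(v)=u(s_1-v)$. They have the same initial data at $v=0$, and while both are positive
\[
(u_+'u_--u_+u_-')'=-\big(\kappa(s_1+v)-\kappa(s_1-v)\big)\,u_+u_-\le0 .
\]
So $u_+/u_-$ is nonincreasing and starts at 1. It follows that $s_2-s_1\le s_1-s_0$ and that $u_+\le u_-$ on $(0,s_2-s_1)$. Integrating, $h(s_1)-h(s_2)\le h(s_1)-h(s_0)$. This contradicts $h(s_2)=0<h(s_0)$, and the claim is proved.

Call a pair of consecutive positive zeros $y<y'$ of $p$ {\it wide} if $y'>2y$. For all but $O(n)$ wide pairs the claim applies, and $(y,y')$ contains a single zero $t$ of $r$. If $y'\ge\sqrt2\,t$, then $t$ is one of the zeros counted in Lemma 5. Otherwise $t>\sqrt2\,y$, and the preceding positive zero of $r$, if there is one, is counted there. So there are only $O(n)$ wide pairs.

The positive axis is therefore a union of $O(n)$ intervals of two kinds. Those of the first kind lie between the members of a wide pair, or before the first positive zero of $p$, or after the last. On them $p(x)\ne0$. Those of the second kind are the remaining closed intervals, possibly single points. On them $p(-x)\ne0$, by Lemma 4. On an interval of either kind the argument of $p(x)-ip(-x)$ changes by at most $\pi$. Hence $\Theta'=O(n)$, which completes the proof.

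\head{Remark} Put $m_1=2n$ and $m_4=Cn$. The theorems say that the numbers of $\la_j^{(\beta)}$ and of $\la_j^{(2)}$ above any level differ by at most $m_\beta$. So for $\phi\in C^1[0,1]$,
\begin{equation}\label{phi}
\Big|\sum_{j=1}^N\phi(\la_j^{(\beta)})-\sum_{j=1}^N\phi(\la_j^{(2)})\Big|\le m_\beta\int_0^1|\phi'(\la)|\,d\la .
\end{equation}
The choice $\phi(\la)=\la$ gives (\ref{trace}). Applying (\ref{trace}) to half-lines and integrating by parts, we find that for any $g$ of bounded variation on $\R$
\[
\Big|\int g(x)\big(S_N^{(\beta)}(x,x)-K_N(x,x)\big)\,dx\Big|\le m_\beta\int|dg| .
\]

\sect{Superposition and decimation}

Let $X_\beta$ be the number of eigenvalues of the $\beta$ ensemble that lie in $J$. By (\ref{pencil}) and the formulas of Andr\'eief and de Bruijn,
\begin{equation}\label{gen24}
\E\,z^{X_2}=\prod_{j=1}^N\big(1+(z-1)\la_j^{(2)}\big),\qquad
\E\,z^{X_4}=\prod_{j=1}^M\big(1+(z-1)\la_{2j}^{(4)}\big).
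\end{equation}
The next lemma is the counterpart for $\beta=1$.

\head{Lemma 6} We have
\[
\E\,z^{\lceil X_1/2\rceil}=\prod_{j=1}^M\big(1+(z-1)\la_{2j-1}^{(1)}\big),\qquad
\E\,z^{\lfloor X_1/2\rfloor}=\prod_{j=1}^M\big(1+(z-1)\la_{2j}^{(1)}\big).
\]

\head{Proof} By continuity we may assume that $w$ is supported in $\cK$. We use Gunson's identity in the form given in \cite[Lemma 4.1]{FR}: for $z_1<\dots<z_{2N}$,
\[
\sum_{|S|=N}\Delta(z_S)\,\Delta(z_{S^c})=2^N\Delta(z_1,z_3,\dots)\,\Delta(z_2,z_4,\dots).
\]
Superpose two independent orthogonal ensembles, and keep the odd-numbered or the even-numbered points, each with probability $\frac12$. By this identity and (\ref{inter}), the points kept have density proportional to $\det(\ph_j(x_k))\det(\ep\ph_j(x_k))$. So the number of them in $J$ has generating function $\prod_1^N(1+(z-1)\la_j^{(1)})$.

Write $\E\,z^{X_1}=G_0(z^2)+z\,G_1(z^2)$. Computing the same generating function directly gives
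\[
G_0^2+(1+z)\,G_0G_1+z\,G_1^2=(G_0+zG_1)(G_0+G_1).
\]
The two factors are $\E\,z^{\lceil X_1/2\rceil}$ and $\E\,z^{\lfloor X_1/2\rfloor}$. It remains to show that their zeros alternate, the one nearest 0 belonging to the first.

Multiply $f$ by a constant $s>0$ on $J$ and apply Lemma 2 to the new weight. After rescaling $z$, we find that $(G_0+s^{-1}zG_1)(G_0+sG_1)$ has $N$ distinct negative zeros for every $s$. So $G_0$ and $G_1$ have no common zero. Moreover, with $R=G_0/G_1$, on the negative axis $R/z$ has no critical point where $R>0$, and $R$ has none where $R<0$.

The zeros of $G_0G_1$ cut the negative axis into at most $N$ open intervals. One on which $R>0$ contains at most one zero of $G_0+zG_1$ and none of $G_0+G_1$. The reverse holds where $R<0$. As there are $N$ zeros in all, there are exactly $N$ intervals, each containing one. Hence the zeros of $G_0G_1$ are simple and the sign of $R$ alternates. Since $R>0$ near 0, the lemma follows.

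\head{Theorem 3} Let $w$ have order at most $n$, let $N$ be even, and let $J$ be an interval. Let $X_\beta'$ denote an independent copy of $X_\beta$. For each of the following inequalities there is a coupling of the ensembles under which it holds almost surely:
\begin{gather*}
|X_1+X_1'-2X_2|\le4n+1,\qquad|X_4+X_4'-X_2|\le Cn,\\
|X_1-2X_4|\le(C+2)\,n+1 .
\end{gather*}

\head{Proof} Let $Y$ and $Y^*$ be sums of independent Bernoulli variables whose parameters satisfy $\la_{j+m}\le\la^*_j\le\la_{j-m}$ for all $j$. Then $Y^*$ is stochastically at most $Y+m$, and $Y$ is stochastically at most $Y^*+m$. If both are realized as quantile functions of one uniform variable, then $|Y-Y^*|\le m$.

By (\ref{gen24}), Lemma 6 and Theorems 1 and 2, this applies to the pairs
\[
\big(\lceil X_1/2\rceil+\lfloor X_1'/2\rfloor,\ X_2\big),\qquad
(X_4+X_4',\ X_2),\qquad\big(\lfloor X_1/2\rfloor,\ X_4\big),
\]
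with $m=2n$, $Cn$ and $(C+2)n/2$ respectively. The eigenvalues themselves are then sampled from their conditional laws.

\head{Remark} Take $J=(-\infty,x]$ and $m=(C+2)n+1$. The last inequality shows that the $k$th smallest eigenvalue of the symplectic ensemble lies stochastically between the $(2k-m)$th and $(2k+m)$th smallest of the orthogonal ensemble. (An eigenvalue whose index is out of range is read as $\pm\infty$.) Also, (\ref{phi}) with $\phi(\la)=\la(1-\la)$ gives, for every interval,
\[
|{\rm Var}\,X_1-2\,{\rm Var}\,X_2|\le2n+\tfrac14,\qquad
|2\,{\rm Var}\,X_4-{\rm Var}\,X_2|\le\tfrac12Cn .
\]
The couplings in Theorem 3 depend on $J$. We do not know whether one coupling can serve for all intervals at once.

\sect{The Gaussian ensembles and an extremal example}

The first example shows that the theorems could not be obtained by estimating the norm of the extra terms. The second shows that the dependence on $n$ has the right order.

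\head{The Gaussian ensembles} Here $w=e^{-x^2}$ and $n=1$. In terms of the orthonormal Hermite functions $\psi_k$, the extra term for $\beta=4$ is $\sqrt{N/2}\;\psi_N(x)\,\ep\psi_{N-1}(y)$ \cite[section 4]{W}. The differentiation formula for these functions gives
\[
\ep\psi_{k+1}=-\sqrt{\frac2{k+1}}\;\psi_k+\sqrt{\frac k{k+1}}\;\ep\psi_{k-1}.
\]
Iterating, $\ep\psi_{N-1}$ is a combination of the $N/2$ functions $\psi_0,\psi_2,\dots,\psi_{N-2}$ with coefficients at least $\sqrt{2/(N-1)}$ in absolute value. So the extra term has norm greater than $\sqrt{N/2}$ as an operator on $L^2(\R)$. Yet by (\ref{trace}) its integral along the diagonal, over any interval, is bounded independently of $N$.

\head{An extremal example} Let $m\ge1$ and $N=2m$, choose distinct points $a_1,\dots,a_m$ in $J=(1,2)$, and put
\[
w(x)=e^{-sx^2}\prod_{i=1}^m|x-a_i|^{\delta-1},\qquad s>0,\quad0<\delta<1 .
\]
This satisfies (\ref{pearson}) with $a=\prod(x-a_i)$ and $n=m+1$. We let first $\delta\to0$ and then $s\to\infty$.

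The weight $f$ remains integrable at $\delta=0$. As $s\to\infty$ the orthogonal ensemble concentrates at the origin, so $\E X_1\to0$.

The measure $\delta\,w\,dx$ converges as $\delta\to0$, with all its moments, to a sum of positive atoms at the $a_i$. The symplectic ensemble has $m$ points, and in the limit they occupy these atoms. So $\E X_4\to m$.

For the same reason $B_J^{(2)}(v,v)/B_\R^{(2)}(v,v)\to1$ uniformly for $0\neq v\in\cP_m$, whence $\liminf\E X_2\ge m$. On the other hand $af\cP_m$ has codimension $m$ in $f\cP_N$. So $\E X_2-m$ is at most the expected number of points in $J$ of the $m$-point unitary ensemble with weight $a^2w$. That weight is integrable at $\delta=0$, and this number tends to 0. So $\E X_2\to m$.

The integral in (\ref{trace}) equals $\E X_1-\E X_2$ for $\beta=1$ and $2\E X_4-\E X_2$ for $\beta=4$. It therefore tends to $-(n-1)$ in the first case and to $n-1$ in the second. Thus neither (\ref{main}) nor (\ref{trace}) can hold for all weights of order $n$ with $m_\beta<n-1$. The best shift for $\beta=1$ lies between $n-1$ and $2n$. We have not computed a numerical value for $C$.

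\end{document}
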